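\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rp}{\mathbb R\mathbb P}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Hypersurfaces which no surgery simplifies]{Real algebraic hypersurfaces which no Morse surgery simplifies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a nonsingular real algebraic hypersurface in $\rr^N$, Vassiliev asked whether it can be made trivial, without changing its degree, by Morse surgeries each of which lowers its topological complexity.

We show that the answer is negative for every $N\geq 3$ and every sufficiently large degree, for both measures of complexity that he proposed. Every Morse surgery on our examples strictly raises the complexity.
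\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our subject is the way in which the topology of a real algebraic hypersurface changes with its equation. Let $P(d,N)$ be the space of nonsingular hypersurfaces of degree $d$ in $\rr^N$. A smooth family of polynomials $f_t$ undergoes a {\em Morse surgery} at $t_0$ if $f_{t_0}$ has a single singular real zero $p$, this zero is a nondegenerate critical point, $\partial f_t(p)/\partial t\neq 0$ at $t_0$, and away from $p$ the hypersurface moves by an ambient isotopy.

A hypersurface is called {\em trivial} if $d$ is even and it is empty, or if $d$ is odd and it is isotopic to a hyperplane. For a hypersurface $X$, let $h(X)$ be the sum over $i$ of the minimal numbers of generators of the groups $H_i(X,\z)$. Let $m(X)$ be the least number of critical points of a proper Morse function on $X$ which is bounded below. For any space, let $\beta$ denote the sum of its rational Betti numbers. The Morse inequalities give
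\begin{equation}\label{eq:morse}
\beta(X)\leq h(X)\leq m(X)\;.
\end{equation}

In \cite[Section~5]{Va}, V.~A.~Vassiliev posed the problem of {\em greedy simplification}, with $h$ and $m$ as the suggested measures of complexity. Can every element of $P(d,N)$ be joined to a trivial one by a generic path along which only Morse surgeries occur, each of them lowering the complexity? Or are there nontrivial hypersurfaces whose complexity no surgery lowers?

\bigskip
We prove that the second alternative holds as soon as $N\geq 3$.

\begin{theo}\label{theo:main}
Let $N\geq 3$. For every sufficiently large $d$, there is a connected hypersurface $X\in P(d,N)$ with the following properties.
\begin{enumerate}
\item If $d$ is even, $X$ is compact and $\beta(X)=h(X)=m(X)=6$. If $d$ is odd, $\beta(X)=h(X)=m(X)=5$.
\item Every hypersurface $X'$ obtained from $X$ by an ambient isotopy followed by one Morse surgery satisfies $\beta(X')=\beta(X)+2$.
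\end{enumerate}
\end{theo}

By (\ref{eq:morse}), the first surgery on any path starting at $X$ raises both $h$ and $m$ by at least $2$.

\begin{cor}
For $N\geq 3$ and all sufficiently large $d$, greedy simplification fails in $P(d,N)$, both for $h$ and for $m$.
\end{cor}

One might hope to escape by moving the hypersurface across the hyperplane at infinity. For the compact examples, this does not help.

\begin{theo}\label{theo:proj}
For even $d$, the hypersurface $X$ of Theorem~\ref{theo:main} may be chosen so that every $Y\subset\rp^N$ which is isotopic to $X$ in $\rp^N$ has the following properties.
\begin{enumerate}
\item If $Y'$ results from $Y$ by one Morse surgery in $\rp^N$, then $\beta(Y')\geq 6$.
\item If $H$ is a hyperplane transverse to $Y$, then $\beta(Y\setminus H)\geq 6$.
\end{enumerate}
\end{theo}

\bigskip
Here is how these statements relate to earlier work. In low degree, simplifying surgeries are abundant. For instance, the topological types of real cubic and quartic surfaces are all obtained from a short list by such surgeries, see \cite{Kh}.

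In the other direction, A.~Nabutovsky \cite{Na} used Novikov's theorem on the unrecognizability of spheres to prove the following for $N\geq 6$: no computable function of $d$ bounds the degree needed to join an algebraic sphere of degree $d$ to a round one through nonsingular hypersurfaces. His argument also excludes greedy simplification of some spheres. Thus a negative answer for $N\geq 6$ is implicit in his work. For $N\geq 4$ and the measure $h$ alone, one can also observe that a nonsimply connected homology sphere has $h=2$ and cannot disappear in one step. These arguments leave out surfaces in $\rr^3$, and the measure $m$ in $\rr^4$ and $\rr^5$. Theorem~\ref{theo:main} covers all $N\geq 3$ by one criterion, and its examples are constructed directly.

Our obstruction is topological: it depends on how $X$ is knotted. For $N=3$ it belongs to the study of compressing discs of knotted surfaces, see \cite{Fo,Su}. We claim no novelty for the three-dimensional topology, which we deduce from a theorem of R.~Myers \cite{My}. For $N\geq 4$ we combine the handlebodies of J.~Andrews and M.~Curtis \cite{AC} with a small cancellation group. We do not treat plane curves, nor measures of complexity which take the knotting into account.

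\bigskip
The main tool is the following property of an embedding.

\begin{defin}\label{def:rigid}
Let $L$ be a closed connected hypersurface which divides a closed manifold $V$ into two compact submanifolds $A$ and $B$ with common boundary $L$. We call $L$ {\em locked} if the kernels of
$$
\pi_1(L)\longrightarrow\pi_1(A)\quad\textrm{ and }\quad\pi_1(L)\longrightarrow\pi_1(B)
$$
both lie in the commutator subgroup of $\pi_1(L)$.
\end{defin}

When $V$ is a sphere and $\pi_1(L)\neq 1$, van Kampen's theorem forbids both kernels to be trivial. Nevertheless they can both be invisible in homology. Set
$$
M_N=(S^1\times S^{N-2})\,\#\,(S^1\times S^{N-2})\;.
$$

\begin{theo}\label{theo:locked}
For every $N\geq 3$, the sphere $S^N$ contains a locked hypersurface diffeomorphic to $M_N$.
\end{theo}

\medskip
\paragraph{\textbf{Convention.}}
Manifolds and embeddings are smooth, corners are rounded, and $N\geq 3$ throughout.

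\section{Morse surgeries and Betti numbers}\label{sec:surgery}

We first describe a Morse surgery in terms of handles. Apply the Morse lemma with a parameter, and replace $f_t$ by $-f_t$ if necessary. Near the singular point we then have
$$
f_t=|u|^2-|v|^2+\tau(t),\qquad (u,v)\in\rr^k\times\rr^{N-k},
$$
where $\tau$ increases through $0$. For small $\tau<0$, consider the $k$-disc
$$
D=\{v=0,\ |u|^2\leq-\tau\}\;.
$$
It lies in the side $A=\{f_t\leq 0\}$ and meets the hypersurface exactly along $\partial D$, transversally. The surgery transfers a tubular neighborhood of $D$ from $A$ to the other side $B=\{f_t\geq 0\}$. Hence $B$ acquires a $k$-handle attached along $\partial D$.

An embedded disc which lies in one side of a hypersurface, and meets the hypersurface transversally and exactly along its boundary, will be called a {\em surgery disc}. The case $k=0$ corresponds to the birth of a sphere.

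\begin{lem}\label{lem:duality}
Let $L$ be a nonempty closed hypersurface, possibly disconnected, which is the common boundary of compact submanifolds $A$ and $B$ with $A\cup B=S^N$ and $A\cap B=L$. Then $\beta(L)=2\beta(B)$.
\end{lem}

\begin{proof}
Alexander duality gives $\beta(A)=\beta(B)$. By the Mayer--Vietoris sequence, the map
$$
\widetilde H_*(L,\qq)\longrightarrow\widetilde H_*(A,\qq)\oplus\widetilde H_*(B,\qq)
$$
is onto, with kernel isomorphic to $H_N(S^N,\qq)$. Hence $\beta(L)=\beta(A)+\beta(B)$.
\end{proof}

\begin{prop}\label{prop:discs}
Let $V$ be a closed connected $N$-manifold with finite fundamental group, and let $L\subset V$ be a locked hypersurface diffeomorphic to $M_N$. If $D$ is a surgery disc of dimension $k\geq 1$, then $k<N$ and the class of $\partial D$ in $\widetilde H_{k-1}(L,\z)$ is zero.
\end{prop}

\begin{proof}
Name the sides so that $D\subset A$. The value $k=N$ is excluded because $L$ is connected and is not a sphere. The case $k=1$ follows from the connectedness of $L$, and the case $k=2$ from Definition~\ref{def:rigid}. For $3\leq k\leq N-2$, the group $H_{k-1}(L,\z)$ vanishes.

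It remains to consider $k=N-1$ with $N\geq 4$. Then $\partial D$ is a simply connected two-sided hypersurface of $L$. Suppose that its class is not zero. Then $\partial D$ does not separate $L$, and consequently $D$ does not separate $A$. Cut $L$ along $\partial D$ and $A$ along $D$, and call $P$ and $G$ the fundamental groups of the resulting manifolds. If $q$ is a loop in $L$ crossing $\partial D$ once, we have
$$
\pi_1(L)=P*\langle q\rangle,\qquad \pi_1(A)=G*\langle q\rangle\;,
$$
and the inclusion sends $P$ into $G$ and $q$ to $q$.

The group $\pi_1(L)$ is free of rank $2$. So its free factor $P$ is infinite cyclic and injects into $H_1(L,\z)$. Since $L$ is locked, $P$ injects into both $G$ and $\pi_1(B)$. Apply van Kampen's theorem to $V=A\cup B$. The free generator $q$ of $\pi_1(A)$ is identified with an element of $\pi_1(B)$ and can be eliminated, which leaves
$$
\pi_1(V)=G*_P\pi_1(B)\;.
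$$
This amalgamated product contains $P\cong\z$, whereas $\pi_1(V)$ is finite. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:surgery}
Under the hypotheses of Proposition~\ref{prop:discs}, let $L'$ result from $L$ by a surgery along a surgery disc. Then $\beta(L')\geq 6$. If $V=S^N$, then $\beta(L')=8$.
\end{cor}

\begin{proof}
We have $\beta(L)=6$. Attaching a cell to a space changes $\beta$ by $\pm1$. The change is $+1$ when the cell has dimension $0$, or when its attaching sphere is zero in reduced homology.

The trace $T$ of the surgery is obtained from $L\times[0,1]$ by attaching one handle along $\partial D$. So $\beta(T)=7$ by Proposition~\ref{prop:discs}. It is also obtained from $L'\times[0,1]$ by attaching one handle, whence $\beta(L')\geq 6$.

Let now $V=S^N$ and $D\subset A$. Lemma~\ref{lem:duality} gives $\beta(B)=3$. The new side $B'$ is $B$ with a handle attached along $\partial D$, so $\beta(B')=4$. A second application of the lemma gives $\beta(L')=8$.
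\end{proof}

\section{Locked surfaces in the 3-sphere}\label{sec:three}

We need the following special case of Myers' theorem on excellent $1$-manifolds. The {\em exterior} of a properly embedded arc is the closure of the complement of a tubular neighborhood.

\begin{theo}[{\cite[Theorem~1.1]{My}}]\label{theo:myers}
Let $M$ be a compact connected orientable $3$-manifold with no sphere in its boundary. Every properly embedded arc in $M$ is homotopic, with fixed ends, to a properly embedded arc whose exterior has incompressible boundary.
\end{theo}

Recall two consequences of the loop theorem \cite[Chapter~4]{He}. The fundamental group of an incompressible boundary component injects into that of the manifold. In particular, this applies to the boundary torus of the exterior of a nontrivial knot.

\begin{prop}\label{prop:three}
The sphere $S^3$ contains a locked surface of genus $2$.
\end{prop}

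\begin{proof}
The exterior of the trefoil knot embeds in a ball. Place two copies $E_1$ and $E_2$ of it in disjoint balls of $S^3$, and let $M$ be the closure of their complement. The manifold $M$ is connected, and its boundary consists of two tori. By Theorem~\ref{theo:myers}, there is an arc in $M$ joining these tori whose exterior $B$ has incompressible boundary.

Let $U$ be the tubular neighborhood of the arc, and put $A=E_1\cup U\cup E_2$. Then $S^3=A\cup B$, and $L=\partial A=\partial B$ is a connected surface of genus $2$. The map $\pi_1(L)\to\pi_1(B)$ is injective.

The map $\pi_1(L)\to\pi_1(A)$ factors as
$$
\pi_1(L)\longrightarrow\pi_1(\partial E_1\cup U\cup\partial E_2)=\z^2*\z^2\longrightarrow\pi_1(E_1)*\pi_1(E_2)\;.
$$
The second arrow is a free product of injections, hence injective. The first arrow kills only the normal closure of the separating curve which goes around $U$, and this curve is a commutator. So $L$ is locked.
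\end{proof}

\begin{rem}
Genus $2$ is the least genus for which an obstruction of this kind can occur. By Alexander's theorems, a sphere in $S^3$ bounds a ball and a torus bounds a solid torus. Each of them therefore has a surgery disc which lowers $\beta$.
\end{rem}

\section{Locked hypersurfaces of higher dimension}\label{sec:higher}

For $N\geq 4$, the group $\pi_1(M_N)$ is the free group $F=\langle a,b\rangle$. We first construct the fundamental groups of the two sides. Write $c=aba^{-1}b^{-1}$, and consider the words
\begin{align*}
r_1&=axa\,(xax)^{-1}, & r_2&=b^{-1}(ax)^3,\\
r_3&=a\prod_{i=2}^{51}\bigl(y^ic\,y^{-i}c\bigr), & r_4&=yc\prod_{i=52}^{101}\bigl(y^ic\,y^{-i}c\bigr),
\end{align*}
the products being taken in increasing order. Set
$$
G_A=\langle a,b,x\mid r_1,r_2\rangle,\qquad G_B=\langle a,b,y\mid r_3,r_4\rangle\;.
$$

\begin{lem}\label{lem:ga}
The kernel of $F\to G_A$ is the commutator subgroup of $F$.
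\end{lem}

\begin{proof}
The group $G_A$ is the braid group on three strands, with standard generators $a$ and $x$. The element $b=(ax)^3$ is central, so $c=1$ in $G_A$.

Suppose that $a^ib^j=1$. The usual homomorphism $G_A\to\mathrm{PSL}_2(\z)$ kills $b$ and sends $a$ to a parabolic element of infinite order. Hence $i=0$. The exponent sum $G_A\to\z$ sends $b$ to $6$. Hence $j=0$.
\end{proof}

Recall that a {\em piece} of a presentation is a common initial segment of two distinct cyclic permutations of the relators or their inverses. Condition $C'(1/6)$ says that each piece is shorter than one sixth of any such word in which it occurs. Under this condition, Greendlinger's lemma \cite[Chapter~V, Section~4]{LS} asserts that every nonempty reduced word representing $1$ contains more than half of a cyclic permutation of a relator or of its inverse.

\begin{lem}\label{lem:gb}
The homomorphism $F\to G_B$ is injective.
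\end{lem}

\begin{proof}
The words $r_3$ and $r_4$ are cyclically reduced. Read cyclically, they consist of powers of $y$, which we call syllables, alternating with separators equal to $c$ or $ca$. No exponent occurs twice among the syllables of $r_3$ and $r_4$, and each syllable is followed by the letter $a$. In $r_3^{-1}$ and $r_4^{-1}$, no exponent occurs twice either, and each syllable is followed by $b$ or $a^{-1}$.

Consequently a complete syllable, together with its two neighboring letters, occurs at only one place in the four cyclic words $r_3^{\pm1},r_4^{\pm1}$. A piece therefore meets at most one separator, and its length is at most $101+5+101=207$. Both relators have length greater than $2600$, so $C'(1/6)$ holds.

A subword longer than half a relator contains $y$ or $y^{-1}$. By Greendlinger's lemma, no nonempty reduced word in $a$ and $b$ represents $1$ in $G_B$.
\end{proof}

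An {\em Andrews--Curtis move} replaces a relator by its inverse, by a conjugate, or by its product with another relator. A sequence of such moves can replace one relator by any word congruent to it modulo the normal closure of the others.

\begin{lem}\label{lem:ac}
Andrews--Curtis moves transform $(r_1,r_2,r_3,r_4)$ into the basis $(x,b,a,y)$ of the free group on $a,b,x,y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ga}, the word $c$ lies in the normal closure of $r_1$ and $r_2$. Modulo $c$, we have $r_3\equiv a$ and $r_4\equiv y$, so we may replace these relators by $a$ and $y$. Modulo $a$, we have $r_1\equiv x^{-1}$, so we may replace $r_1$ by $x$. Finally, $r_2\equiv b^{-1}$ modulo $a$ and $x$.
\end{proof}

\begin{prop}\label{prop:higher}
For $N\geq 4$, the sphere $S^N$ contains a locked hypersurface diffeomorphic to $M_N$.
\end{prop}

\begin{proof}
Let $K$ be the boundary connected sum of two copies of $S^1\times D^{N-1}$. Then $\partial K=M_N$, and the inclusion identifies $\pi_1(\partial K)$ and $\pi_1(K)$ with $F$.

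We build an $(N+1)$-manifold $W$ from $K\times[-1,1]$. In the interior of $K\times\{1\}$, attach an orientable $1$-handle, which contributes a free generator $x$. On the resulting upper face, attach two $2$-handles along disjoint embedded circles representing $r_1$ and $r_2$, with any framings. On the lower face $K\times\{-1\}$, do the same with a generator $y$ and the words $r_3$ and $r_4$.

The hypersurface $L=\partial K\times\{0\}$ divides $\partial W$ into an upper part $A$ and a lower part $B$. Each part is obtained from $K$ by one surgery along a $0$-sphere and two surgeries along circles. Since $N\geq 4$, a surgery along a circle just kills the normal closure of its homotopy class. Thus
$$
\pi_1(A)=G_A,\qquad\pi_1(B)=G_B\;,
$$
and the inclusions of $L$ induce the natural maps from $F$. By Lemmas~\ref{lem:ga} and~\ref{lem:gb}, the hypersurface $L$ is locked in $\partial W$.

We identify $\partial W$ by the argument of \cite{AC}. The manifold $W$ has one $0$-handle, four $1$-handles $a,b,x,y$, and four $2$-handles attached along $r_1,\dots,r_4$. Andrews--Curtis moves are realized by reversing attaching circles, changing their base paths, and sliding $2$-handles. By Lemma~\ref{lem:ac}, we may thus assume that the attaching circles represent the four generators.

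In a manifold of dimension $N\geq 4$, homotopic embeddings of a disjoint union of circles are isotopic. We may therefore arrange that each circle crosses the belt sphere of its own $1$-handle exactly once, transversally, and misses the other belt spheres. The handles then cancel in pairs, whatever the framings. Hence $W$ is diffeomorphic to $D^{N+1}$, and $\partial W$ to $S^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:locked}]
Combine Propositions~\ref{prop:three} and~\ref{prop:higher}.
\end{proof}

\section{Algebraic models}\label{sec:algebraic}

Fix a hypersurface $L\subset S^N$ as in Theorem~\ref{theo:locked}. Stereographic projection from a point outside $L$ gives a compact hypersurface $L_0\subset\rr^N$. Next, choose $p\in L$ and arrange by an isotopy that $L$ coincides with a great sphere near $p$. Projection from $p$ gives a hypersurface $L_1\subset\rr^N$, which we may assume to agree with $\{x_N=0\}$ outside a ball.

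The following lemma is the classical approximation argument, going back to H.~Seifert \cite{Se}.

\begin{lem}\label{lem:model}
Let $e\in\{0,1\}$. For every sufficiently large $d\equiv e\pmod 2$, there is a hypersurface in $P(d,N)$ which is ambient isotopic to $L_e$. Its projective closure may be taken nonsingular at all complex points.
\end{lem}

\begin{proof}
Let $\Sigma\subset\rr^{N+1}$ be the unit sphere, viewed as the double cover of $\rp^N$, and let $\{x_0=0\}$ be the hyperplane at infinity. The preimage in $\Sigma$ of the closure of $L_e$ is the regular zero set of a smooth function $\varphi$ with $\varphi(-x)=(-1)^e\varphi(x)$. Near $\{x_0=0\}$, we may take $\varphi=1$ if $e=0$, and $\varphi=x_N$ if $e=1$.

Approximate $\varphi$ in the $\mathcal C^1$ topology by a polynomial, and retain its even or odd part according to $e$. Multiplying the homogeneous components by powers of $\sum x_i^2$, we obtain a form of any large degree $d\equiv e\pmod 2$ with the same restriction to $\Sigma$. A small perturbation makes the complex zero set of this form nonsingular.

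The function $\varphi$ and its restriction to $\{x_0=0\}$ both have $0$ as a regular value. So, for a close enough approximation, the real zero set of the form is isotopic to the closure of $L_e$ by an isotopy of $\rp^N$ which preserves the hyperplane at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $X$ be given by Lemma~\ref{lem:model}. The manifold $M_N$ has $\beta=6$ and admits a decomposition into six handles. Removing a point gives $\beta=5$, and a proper Morse function, bounded below, with five critical points. Assertion (1) now follows from (\ref{eq:morse}).

As explained in Section~\ref{sec:surgery}, a Morse surgery following an ambient isotopy of $X$ is a surgery along a disc. Pull this disc back by the isotopies and by the stereographic projection. It becomes a surgery disc for $L$ in $S^N$, and the resulting hypersurface $L'$ has $\beta(L')=8$ by Corollary~\ref{cor:surgery}. If $d$ is even, $X'$ is diffeomorphic to $L'$. If $d$ is odd, it is diffeomorphic to $L'\setminus\{p\}$, so $\beta(X')=7$. This proves (2).
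\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:proj}]
Take the same hypersurface $X$. Passing from $S^N$ to $\rp^N$ replaces one side of $X$ by its connected sum with $\rp^N$. This adds a free factor $\z/2$ to the fundamental group of that side, and leaves the kernels in Definition~\ref{def:rigid} unchanged. Hence $X$, and with it $Y$, is locked in $\rp^N$. Corollary~\ref{cor:surgery} gives (1).

Since $Y$ is isotopic to a subset of an affine chart, the tautological line bundle is trivial on $Y$. A linear equation of $H$ therefore defines a function on $Y$ having $0$ as a regular value. Let $Y_+$ and $Y_-$ be the sets where this function is nonnegative and nonpositive. The manifold $Y$ is orientable, so excision and Lefschetz duality give
$$
\dim H_*(Y,Y_+;\qq)=\dim H_*(Y_-,\partial Y_-;\qq)=\beta(Y_-)\;.
$$
The exact sequence of the pair $(Y,Y_+)$ then yields
$$
6=\beta(Y)\leq\beta(Y_+)+\beta(Y_-)=\beta(Y\setminus H)\;,
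$$
which is (2).
\end{proof}

\begin{thebibliography}{AC}

\bibitem[AC]{AC} J.~J.~Andrews, M.~L.~Curtis, Free groups and handlebodies, \textit{Proc. Amer. Math. Soc.} \textbf{16} (1965), 192--195.

\bibitem[Fo]{Fo} R.~H.~Fox, On the imbedding of polyhedra in 3-space, \textit{Ann. of Math.} \textbf{49} (1948), 462--470.

\bibitem[He]{He} J.~Hempel, \textit{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Kh]{Kh} V.~Kharlamov, Overview of topological properties of real algebraic surfaces, arXiv:math/0502127.

\bibitem[LS]{LS} R.~C.~Lyndon, P.~E.~Schupp, \textit{Combinatorial Group Theory}, Springer, 1977.

\bibitem[My]{My} R.~Myers, Excellent 1-manifolds in compact 3-manifolds, \textit{Topology Appl.} \textbf{49} (1993), 115--127.

\bibitem[Na]{Na} A.~Nabutovsky, Nonrecursive functions in real algebraic geometry, \textit{Bull. Amer. Math. Soc.} \textbf{20} (1989), 61--65.

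\bibitem[Se]{Se} H.~Seifert, Algebraische Approximation von Mannigfaltigkeiten, \textit{Math. Z.} \textbf{41} (1936), 1--17.

\bibitem[Su]{Su} S.~Suzuki, On a complexity of a surface in 3-sphere, \textit{Osaka J. Math.} \textbf{11} (1974), 113--127.

\bibitem[Va]{Va} V.~A.~Vassiliev, A few problems on monodromy and discriminants, \textit{Arnold Math. J.} \textbf{1} (2015), 201--209; arXiv:1504.01997.

\end{thebibliography}

\end{document}
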